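\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
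\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ell}{\mathscr L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Derived tautological systems and characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the derived tautological system of the cone over a projective homogeneous space, for every polarization and every parameter. Its cohomology modules and their weights are given by Tor groups over the cohomology ring of the classifying space of the parabolic subgroup. This extends and corrects a theorem of G\"orlach, Reichelt, Sevenheck and Walther. We also show that a tautological system with finitely many orbits and integrable parameter need not underlie a mixed Hodge module.
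\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to compute the derived tautological systems of cones over projective homogeneous spaces, and to test how far their Hodge theoretic nature extends. The tautological systems of these cones were described functorially in \cite{GRSSW}. They are the top cohomology of complexes introduced in \cite{GS}, and these complexes were related to local cohomology in \cite{GRSW}.

\medskip

We use the notation of \cite{GRSW}. Let $G_0$ be a connected linear algebraic group over $\C$, let $P_0$ be a parabolic subgroup, and put
\[
X=G_0/P_0,\qquad d=d_X>0,
\]
where $d_Z$ is the dimension of a variety $Z$. Let $\Ell$ be a very ample equivariant line bundle on $X$, and let $\hat X\subseteq V=H^0(X,\Ell)^\vee$ be the affine cone. Scaling and the action of $G_0$ define a representation
\[
\rho\colon G=\C^*\times G_0\longrightarrow \mathrm{GL}(V).
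\]
Write $\fg=\C\be\oplus\fg_0$ for the Lie algebra of $G$. The action maps the algebra $\cA_V=\cO_V\otimes\mathcal U(\fg)$ to $\cD_V$.

\begin{dfn}
For a character $\beta\colon\fg\to\C$, the \emph{derived tautological system}, or Chevalley--Eilenberg--Euler--Koszul complex, is
\[
\hat T(\rho,\hat X,\beta)=\cD_V\otimes^{\mathbb L}_{\cA_V}\cO_{\hat X}\{\operatorname{trace}\circ\, d\rho-\beta\},
\]
where $\{\chi\}$ means that the character $\chi$ is added to the action of $\fg$. Its $H^0$ is the Fourier transformed tautological system $\hat\tau(\rho,\hat X,\beta)$. We often write $\hat T(\beta)$.
\end{dfn}

The punctured cone $Y=\hat X\setminus\{0\}$ is an orbit. Fix $y_0\in Y$ over the base point of $X$. Its stabilizer $P$ is isomorphic to $P_0$, and we have maps
\[
G\xrightarrow{\ \pi\ }Y\xrightarrow{\ \iota\ }V,\qquad \pi(g)=gy_0 .
\]
Structure maps to the point are denoted by $a$. Put $h=c_1(\Ell)$. The cone is $\Q$-Gorenstein if and only if $c_1(X)=\ell h$ for some $\ell\in\Q_{>0}$, and it is Gorenstein if and only if moreover $\ell\in\Z$ (see \cite[Remark 3.10]{GRSW}). For reductive $G_0$, the $\Q$-Gorenstein condition singles out a character $\gamma$ with $\gamma(\be)=\ell$, and a rank one connection $\cE_\gamma$ on $Y$ with finite monodromy; see Section~\ref{sec:orbit}. This connection is trivial in the Gorenstein case.

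For Gorenstein cones, the main result of \cite{GRSW} (Theorem 1.2 there) asserts that
\begin{equation}\label{eq:product}
\hat T(0)\cong\iota_+\cO_Y\otimes_\C a_+\cO_{P_0},\qquad
\hat T(\gamma)\cong\iota_\dag\cO_Y\otimes_\C a_\dag\cO_{P_0}[d_{P_0}].
\end{equation}
It deduces that both complexes underlie complexes of mixed Hodge modules, and gives a formula for the cohomology of $\hat T(0)$. We prove the Hodge theoretic conclusion with no hypothesis on $\hat X$ or $\beta$. The decompositions \eqref{eq:product} and the cohomology formula, however, fail in most cases, because the characteristic classes of the bundle $\pi$ intervene.

To state the correct result, consider the polynomial ring $R=H^\bullet(BP_0,\Q)$. It acts on $H^\bullet(X,\Q)$ through the characteristic classes of $G_0\to X$, and hence on
\[
\KH=\ker\bigl(h\colon H^\bullet(X,\Q)\to H^{\bullet+2}(X,\Q)\bigr),\qquad
\PH=H^\bullet(X,\Q)/hH^\bullet(X,\Q).
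\]
Put $\IC=\iota_{\dag+}\cO_Y$ and $\delta=H^{d_V}_{\{0\}}\cO_V$. By \cite[Corollary 2.5]{GRSW}, the space $\KH^{d+i}$ with $0\le i<d$ records the multiplicity of $\delta$ in the local cohomology module $H_{\hat X}^{d_V-d_{\hat X}+i}\cO_V$.

\begin{thm}[see Theorem~\ref{thm:cohomology} and Corollaries \ref{cor:cone}, \ref{cor:nonred} and \ref{cor:product}]\label{thm:main}
For every $\beta$, the complex $\hat T(\rho,\hat X,\beta)$ underlies a complex of complex mixed Hodge modules. If $G_0$ is reductive, then the following holds.
\begin{enumerate}
\item We have $\hat T(\beta)\neq0$ if and only if $\beta=0$, or $\hat X$ is $\Q$-Gorenstein and $\beta=\gamma$. In $D^b_h(\cD_V)$,
\[
\hat T(0)\cong\iota_+\pi_+\cO_G,\qquad
\hat T(\gamma)\cong\iota_\dag(\cE_\gamma\otimes\pi_\dag\cO_G)[d_{P_0}].
\]
\item Thus $\hat T(0)$ underlies $\iota_*\pi_*\Q^H_G[d_G]$. For all $m$ and $i$,
\[
\Gr^W_{d+1+m+i}H^{m-d_{P_0}}\hat T(0)\cong
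\bigl(\IC\otimes\Tor_i^R(\Q,\Q)_{m+i}\bigr)\oplus
\bigl(\delta\otimes\Tor^R_{i-1}(\KH,\Q)_{m+d+i-1}\bigr).
\]
The module $H^{m-d_{P_0}}\hat T(0)$ itself is determined by two explicit linear maps, and it is semisimple if $\PH^d=0$.
\item If $\hat X$ is Gorenstein, then $H^{-m}\hat T(\gamma)\cong\DD H^{m-d_{P_0}}\hat T(0)$. If $\hat X$ is $\Q$-Gorenstein but not Gorenstein, then $\iota_+\cE_\gamma$ is a simple module and $H^{-m}\hat T(\gamma)\cong\iota_+\cE_\gamma\otimes H_m(P_0,\C)$.
\item The first isomorphism in \eqref{eq:product}, or the resulting formula for the cohomology, holds if and only if the ring $H^\bullet(X,\Q)$ is generated by $h$.
\end{enumerate}
\end{thm}

For Gorenstein cones, the isomorphisms in (1) appear in \cite[Theorem 4.7]{GRSW}. Their proof there passes through the decompositions \eqref{eq:product}, and ours is independent of it. The statements of \cite{GRSW} on the weights of local cohomology are not affected. In Theorem~\ref{thm:multi} we extend (1) to the multicones attached to complete intersections in $X$, where the two parameters $0$ and $\gamma$ are replaced by a set of Weyl group elements.

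The complex $\hat T(\rho,\hat X,\beta)$ makes sense for any polarized projective $G_0$-variety $X$, and it is holonomic when there are finitely many orbits. One would like the Hodge theoretic part of Theorem~\ref{thm:main} to hold in this generality, at least when $\beta$ integrates to a character of $G$. This is false, already for $H^0$.

\begin{thm}[see Theorem~\ref{thm:counter}]\label{thm:main2}
There are a connected reductive group $G_0$, a polarized projective $G_0$-variety $X$ with finitely many orbits, and an integrable character $\beta$, such that $\hat\tau(\rho,\hat X,\beta)$ does not underlie a complex mixed Hodge module.
\end{thm}

Our example is not normal, and we do not know whether a normal one exists.

\medskip

The paper is arranged as follows. Section~\ref{sec:top} is topological: we compute the cohomology modules of $\iota_+\pi_+\cO_G$ and their weights. In Section~\ref{sec:loc} we show that $\hat T(\beta)$ is recovered from its restriction to the open orbit. That restriction is computed in Section~\ref{sec:orbit}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:counter} contains the proof of Theorem~\ref{thm:main2}. Conventions for $\cD$-modules and for complex mixed Hodge modules are those of \cite{GRSSW}.

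\section{The orbit map and its weight filtration}\label{sec:top}

In this section $G_0$ is reductive of rank $r$, and cohomology has rational coefficients. We use the following facts \cite{Borel}, \cite[\S9.1]{Deligne}. The ring $R=\Q[c_1,\dots,c_r]$ has generators $c_j$ of degree $2e_j$ and Hodge type $(e_j,e_j)$, and it surjects onto $H^\bullet(X)$. Moreover, $\Lambda=H^\bullet(P_0)$ is the exterior algebra on classes $x_j$ of degree $2e_j-1$ and weight $2e_j$ which transgress to the $c_j$. We write $\Lambda^m=H^m(P_0)$.

Let $M$ be an evenly graded $R$-module, with $M^s$ regarded as a Tate structure of weight $s$. Then $M\otimes\Lambda$ is a Koszul complex with $\partial x_j=c_j$. Its cohomology in degree $m$ and weight $m+i$ is $\Tor_i^R(M,\Q)_{m+i}$.

By hard Lefschetz, $\PH$ lives in degrees $\le d$ and $\KH$ in degrees $\ge d$. The Gysin sequence of $q\colon Y\to X$ therefore gives
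\[
H^d(Y)=\PH^d,\qquad H^{d+1}(Y)=\KH^d(-1).
\]
Let $i_0\colon\{0\}\to V$ be the inclusion. Since $\hat X$ is a cone, $i_0^*\iota_*q^*\cG=R\Gamma(Y,q^*\cG)$ for every constructible complex $\cG$ on $X$.

We first describe the perverse sheaves that can occur. Consider a complex of finite-dimensional vector spaces
\[
\PH^d\otimes F\xrightarrow{\ u\ }B\xrightarrow{\ v\ }\KH^d\otimes F .
\]
Let $\cM$ be a perverse sheaf on $\hat X$ with $\cM|_Y=F_Y[d+1]$. We say that $\cM$ has \emph{type} $(u,v)$ if the natural maps
\begin{equation}\label{eq:stalks}
H^{-1}i_0^*\cM\longrightarrow\PH^d\otimes F,\qquad H^0i_0^*\cM\longrightarrow\KH^d\otimes F
\end{equation}
have images $\ker u$ and $\im v$, and $\dim H^0i_0^*\cM=\dim\coker u$. For instance, $\IC$ has $F=\Q$ and $B=0$, and $\delta$ has $F=0$ and $B=\Q$. The module $H^0\iota_+\cO_Y=H_{\hat X}^{d_V-d_{\hat X}}\cO_V$ has $F=\Q$, $u=0$ and $v=\mathrm{id}$. The next lemma is a case of the classification in \cite{MV}.

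\begin{lem}\label{lem:type}
The first map in \eqref{eq:stalks} is injective, and perverse sheaves of the same type are isomorphic.
\end{lem}

\begin{proof}
The complex $\cM[1]$ is the cone of $\iota_*F_Y[d+1]\to i_{0*}i_0^!\cM[1]$. By adjunction this morphism is a graded linear map $g$ with source $H^{\bullet+d+1}(Y)\otimes F$. Hence $\cM$ is determined by $\ker g$ and the graded dimension of $\coker g$. These are the image and, up to a shift, the kernel of $H^\bullet i_0^*\cM\to H^{\bullet+d+1}(Y)\otimes F$. By perversity this last map is bijective in degrees $<-1$ and injective in degree $-1$, and its source vanishes in positive degrees.
\end{proof}

The cohomology sheaves of $\pi_*\Q^H_G$ are constant, so the usual truncations $\cF_m=\tau_{\le m}\pi_*\Q_G^H$ exist in $D^b\MHM(Y)$. Let $c_0=-h$ be the Euler class of $q$, and put $e_0=1$. Consider the complex of $R$-modules
\[
C=H^\bullet(X)\oplus H^\bullet(X)x_0,\qquad \partial x_0=c_0,
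\]
where $x_0$ has degree $1$ and weight $2$. The degeneration argument in the next proof follows the idea of Franz and Weber \cite{FW}.

\begin{lem}\label{lem:koszul}
We have $\Gr^WH^\bullet(Y,\cF_m)\cong H^\bullet(C\otimes\Lambda^{\le m})$, compatibly with the maps of both sides to $H^{\bullet-m}(Y)\otimes\Lambda^m$.
\end{lem}

\begin{proof}
Let $\mathbb E$ be a highly connected Stiefel variety on which $G_0$ acts freely, and let $\varpi\colon\mathbb E\to\mathbb B=\mathbb E/P_0$ be the quotient. For a variety $Z$, the morphisms $\Q^H_Z(-e)[-2e]\to\Q^H_Z$ form an extension of the space of Hodge classes in $H^{2e}(Z)(e)$ by $\operatorname{Ext}^1(\Q,H^{2e-1}(Z)(e))$. Hence $c_j$ lifts to such a morphism on $\mathbb B$, and its pullback to $\mathbb E$ is zero.

Let $\cK_j$ be the cone of this morphism. Then $\Q^H_{\mathbb B}\to\varpi_*\Q^H_{\mathbb E}$ extends to $\cK_j$. On a stalk, the extension produces a class in $H^{2e_j-1}(P_0)$ which transgresses to $c_j$. The product $\cK_1\otimes\dots\otimes\cK_r\to\varpi_*\Q^H_{\mathbb E}$ is thus an isomorphism on stalks.

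A $G_0$-orbit in $\mathbb E$ gives an embedding $X\subseteq\mathbb B$, and we restrict the $\cK_j$ to $X$. As $G\cong Y\times_XG_0$, we obtain
\begin{equation}\label{eq:tensor}
\pi_*\Q_G^H\cong q^*(\cK_1\otimes\dots\otimes\cK_r).
\end{equation}
Similarly, $\cK_0=q_*\Q_Y^H$ is the cone of $c_0$, and $R\Gamma(Y,q^*\cG)=R\Gamma(X,\cK_0\otimes\cG)$.

Represent each triangle $\Q_X^H\to\cK_j\to\Q_X^H(-e_j)[1-2e_j]$ by a short exact sequence of complexes. Exterior products are exact. Hence $\cK_0\boxtimes\dots\boxtimes\cK_r$ has a subcomplex for every family of subsets $J\subseteq\{0,\dots,r\}$ that is closed under passing to subsets. After restriction to the diagonal, the subquotient indexed by $J$ is $\Q^H_X(-e_J)[|J|-2e_J]$, where $e_J=\sum_{j\in J}e_j$. It corresponds to the monomial $x_J=\prod_{j\in J}x_j$. By \eqref{eq:tensor}, the family $\{J\mid\deg x_{J\setminus\{0\}}\le m\}$ computes $R\Gamma(Y,\cF_m)$.

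Filter this subcomplex by $|J|$. We obtain a spectral sequence of mixed Hodge structures with $(E_1,d_1)=C\otimes\Lambda^{\le m}$. The summand $H^s(X)x_J$ is pure, of weight equal to its total degree plus $|J|$. The differential $d_t$ raises the degree by $1$ and lowers $|J|$ by $t$, so it vanishes for $t\ge2$. Also, in each total degree the filtration on the abutment is the weight filtration, up to a shift. The same argument applies to the quotient by the family for $m-1$, which gives the compatibility.
\end{proof}

We now define the linear maps of Theorem~\ref{thm:main}(2). Put
\[
B^m=H^{m+d+1}(\KH x_0\otimes\Lambda)=\bigoplus_i\Tor_i^R(\KH,\Q)_{m+d+i}(-1).
\]
The quotient of $C$ by the subcomplex $\KH x_0$ maps quasi-isomorphically onto $\PH$. This gives a connecting map $H^{m+d}(\PH\otimes\Lambda)\to B^m$. Since $\PH^{>d}=0$, the elements of $\PH^d\otimes\Lambda^m$ are cocycles, and we obtain
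\[
u_m\colon\PH^d\otimes\Lambda^m\longrightarrow B^m .
\]
Since $\KH^{<d}=0$, the component of a cocycle in $\KH^dx_0\otimes\Lambda^m$ depends only on its class. This defines
\[
v_m\colon B^m\longrightarrow\KH^d(-1)\otimes\Lambda^m .
\]

\begin{thm}\label{thm:cohomology}
Let $\cH^m=H^m(\iota_*\pi_*\Q_G^H[d+1])$, with underlying $\cD_V$-module $H^{m-d_{P_0}}\iota_+\pi_+\cO_G$. Then $v_mu_m=0$, and $\cH^m$ has type $(u_m,v_m)$. Its weight graded pieces are given by
\begin{equation}\label{eq:gr}
\Gr^W\cH^m\cong(\IC\otimes\Lambda^m)\oplus(\delta\otimes B^m),
\end{equation}
where $\IC$ has weight $d+1$ and $\delta$ has weight $0$. If $\PH^d=0$, then the underlying $\cD_V$-module is semisimple.
\end{thm}

\begin{proof}
Put $\cK=\iota_*\pi_*\Q^H_G[d+1]$ and $\cK^{(m)}=\iota_*\cF_m[d+1]$. As $\iota_*$ is left exact for the perverse $t$-structure, ${}^p\tau_{\le m}\cK={}^p\tau_{\le m}\cK^{(m)}$. The stalk of this complex at $0$ lies in degrees $\le m$. The complex ${}^p\tau_{>m}\cK^{(m)}$ is supported at $0$, so its stalk lies in degrees $>m$. Therefore
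\[
i_0^*\,{}^p\tau_{\le m}\cK=\tau_{\le m}\bigl(R\Gamma(Y,\cF_m)[d+1]\bigr).
\]
The triangle ${}^p\tau_{\le m-1}\cK\to{}^p\tau_{\le m}\cK\to\cH^m[-m]$ now gives
\[
H^{m+d}(Y,\cF_m)\twoheadrightarrow H^{-1}i_0^*\cH^m,\qquad
H^{m+d+1}(Y,\cF_m)\cong H^0i_0^*\cH^m .
\]
By naturality, the maps \eqref{eq:stalks} are induced by $\cF_m\to\Q_Y^H\otimes\Lambda^m[-m]$.

Next we compute these groups with Lemma~\ref{lem:koszul}. The complex $\PH\otimes\Lambda^{\le m}$ vanishes in degrees $>m+d$. Its cohomology in degree $m+d$ is $\PH^d\otimes\Lambda^m$, because $\partial$ lowers the degree in $\Lambda$. The quotient $\KH x_0\otimes\Lambda/\Lambda^{\le m}$ vanishes in degrees $\le m+d+1$, so replacing $\Lambda$ by $\Lambda^{\le m}$ does not change $B^m$. We obtain an exact sequence
\[
H^{m+d}(C\otimes\Lambda^{\le m})\longrightarrow\PH^d\otimes\Lambda^m\xrightarrow{\ u_m\ }B^m\longrightarrow H^{m+d+1}(C\otimes\Lambda^{\le m})\longrightarrow0 .
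\]
The map $v_m$ is the composite of $B^m\to H^{m+d+1}(C\otimes\Lambda^{\le m})$ with the projection to $H^{d+1}(Y)\otimes\Lambda^m$. Hence $v_mu_m=0$, and
\[
\Gr^WH^{-1}i_0^*\cH^m=\ker u_m,\qquad\Gr^WH^0i_0^*\cH^m=\coker u_m,
\]
with the second map in \eqref{eq:stalks} induced by $v_m$. The targets in \eqref{eq:stalks} are direct sums of Tate structures, so their Hodge substructures are determined by $\Gr^W$. This proves that $\cH^m$ has type $(u_m,v_m)$.

Since $\cH^m|_Y$ is constant with fibre $\Lambda^m$, we have $\Gr^W\cH^m=(\IC\otimes\Lambda^m)\oplus(\delta\otimes B')$ for a direct sum $B'$ of pure Hodge structures. Compare the Euler characteristics of the stalks at $0$ in the Grothendieck group of mixed Hodge structures. The contributions of degrees $<-1$ agree, and $\IC$ has stalk $\PH^d$ in degree $-1$ and $0$ in degree $0$. Thus
\[
[B']=[\coker u_m]-[\ker u_m]+[\PH^d\otimes\Lambda^m]=[B^m],
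\]
which is \eqref{eq:gr}. If $\PH^d=0$, then also $\KH^d=0$, so both sides of \eqref{eq:gr} have the same type and Lemma~\ref{lem:type} applies.
\end{proof}

The formula in Theorem~\ref{thm:main}(2) is the part of weight $d+1+m+i$ of \eqref{eq:gr}.

\section{Localization properties for arbitrary parameters}\label{sec:loc}

Let a connected reductive group $G$ act on a smooth variety $Z$, and let $\xi_Z$ be the vector field by which $\xi\in\fg$ acts on functions. Let $\cM$ be a bounded complex of quasi-coherent $\cA_Z$-modules, for instance of equivariant sheaves. Then $\fg$ acts on the right $\cD_Z$-modules $\cM\otimes_{\cO_Z}\cD_Z$ by
\[
\xi\star(m\otimes Q)=(\xi m-\beta(\xi)m)\otimes Q+m\otimes\xi_ZQ .
\]
We denote by $\cI_Z^\beta(\cM)$ the complex of left $\cD_Z$-modules that corresponds to the Chevalley--Eilenberg complex $\cM\otimes_{\cO_Z}\cD_Z\otimes\bigwedge^{-\bullet}\fg$ of this action. This construction preserves quasi-isomorphisms, cones and direct limits. In the notation of \cite{GRSW} it is $\mathcal C^\bullet(\cM\otimes\omega_Z^\vee,-\beta)$. Since $\omega_V^\vee=\cO_V\{\operatorname{trace}\circ\,d\rho\}$, we have
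\[
\hat T(\rho,\hat X,\beta)=\cI_V^\beta(\cO_{\hat X}).
\]
The following formal properties are essentially contained in \cite{GS} and \cite[Lemma 3.1]{GRSW}.

\begin{lem}\label{lem:formal}
Let $\cM$ be a bounded complex of equivariant quasi-coherent sheaves on $Z$.
\begin{enumerate}
\item If $f\colon Z\to Z'$ is equivariant, then $f_+\cI_Z^\beta(\cM)\cong\cI^\beta_{Z'}(Rf_*\cM)$.
\item If $\cM$ is a vector bundle, then $\DD\cI^\beta_Z(\cM)\cong\cI_Z^{-\beta}(\cM^\vee\otimes\omega_Z)[d_Z-d_G]$.
\item The cohomology sheaves of $\cI_Z^\beta(\cM)$ are equivariant $\cO_Z$-modules on which $\xi\in\fg$ acts as $\xi_Z+\beta(\xi)$.
\item If a central element $\xi$ acts trivially on $Z$, and on $\cM$ by a scalar different from $\beta(\xi)$, then $\cI^\beta_Z(\cM)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $(\cM\otimes\cD_Z)\otimes^{\mathbb L}_{\cD_Z}\cD_{Z\to Z'}=\cM\otimes_{\cO_Z}f^*\cD_{Z'}$, compatibly with $\star$. Now apply the projection formula, computing $Rf_*$ by a \v Cech complex.

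(2) The dual of the induced module $\cM\otimes\cD_Z$ is $\cM^\vee\otimes\omega_Z\otimes\cD_Z[d_Z]$. As $\fg$ is unimodular, its cochain complex is its chain complex shifted by $[-d_G]$.

(3) The group $G$ acts on $\cM\otimes\cD_Z\otimes\bigwedge^{-\bullet}\fg$. The derivative of this action in the direction $\xi$ is $(\xi\star{}+\operatorname{ad}\xi)+\beta(\xi)$ minus right multiplication by $\xi_Z$. The operator $\xi\star{}+\operatorname{ad}\xi$ is null-homotopic by Cartan's formula. Passing to left modules gives the claim.

(4) The element $\xi$ acts on the complex by the given scalar, so this follows from (3).
\end{proof}

It costs nothing to treat several line bundles at once. This is the setting of the tautological systems of complete intersections, see \cite[Example 4.1]{HLYY}.

\begin{nota}\label{nota:multi}
Let $G_0$ be reductive, and let $\Ell_1,\dots,\Ell_k$ be globally generated equivariant line bundles on $X$ with ample tensor product. Put $V=\bigoplus_iH^0(X,\Ell_i)^\vee$ and $G=(\C^*)^k\times G_0$, where the $i$-th factor, with generator $\be_i$, scales the $i$-th summand. Let $E\subseteq X\times V$ be the total space of $\bigoplus_i\Ell_i^\vee$. The projection $p\colon E\to V$ is proper, and its image $\hat X$ is the multicone.

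Let $D_i\subseteq E$ be the divisor on which the $i$-th component vanishes, and put $Y=E\setminus\bigcup_iD_i$. This is a $G$-orbit and a $(\C^*)^k$-bundle $q\colon Y\to X$, and $p$ embeds it in $V$. We define $y_0$, $P\cong P_0$ and $\pi$ as before. For a character $\beta$, put $\beta_i=\beta(\be_i)$ and consider the open embeddings
\[
Y\xrightarrow{\ j''\ }E_\beta=E\setminus\bigcup_{\beta_i\notin\Z_{>0}}D_i\xrightarrow{\ j'\ }E .
\]
For $k=1$ we recover the situation of the introduction.
\end{nota}

The next result extends \cite[Proposition 3.9]{GRSW}. Combinations of $j_+$ and $j_\dag$ of this kind were introduced for GKZ systems by Steiner \cite{Steiner}.

\begin{prop}\label{prop:loc}
For every $\beta$ and every finite-dimensional representation $W$ of $G_0$,
\[
\cI^\beta_V(\cO_{\hat X}\otimes W)\cong p_+j'_+j''_\dag\,\cI_Y^\beta(\cO_Y\otimes W).
\]
\end{prop}

\begin{proof}
We have $H^s(E,\cO_E)=\bigoplus_{n\in\mathbb N^k}H^s(X,\bigotimes_i\Ell_i^{n_i})$. By the Borel--Weil--Bott theorem \cite{Bott}, this vanishes for $s>0$. For $s=0$ each summand is irreducible, so it is the image of the polynomials of multidegree $n$ on $V$. Hence $Rp_*\cO_E=\cO_{\hat X}$. By Lemma~\ref{lem:formal}(1), the left hand side is $p_+\cK$ with $\cK=\cI_E^\beta(\cO_E\otimes W)$.

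The quotient $\cO_E(*D_i)/\cO_E$ is filtered by the sheaves $\cO_E(mD_i)|_{D_i}$ with $m\ge1$. The element $\be_i$ acts trivially on $D_i$, and it acts by $m$ on the $m$-th of these sheaves. If $\beta_i\notin\Z_{>0}$, then parts (1) and (4) of Lemma~\ref{lem:formal} show that $\cK\cong\cK(*D_i)$. Thus $\cK\cong j'_+(\cK|_{E_\beta})$.

Up to a shift, $\DD\cK$ is $\cI_E^{-\beta}(\omega_E\otimes W^\vee)$. On $\omega_E(mD_i)|_{D_i}$ the element $\be_i$ acts by $m-1$. This differs from $-\beta_i$ for all $m\ge1$ if $\beta_i\in\Z_{>0}$. The same argument gives $\DD\cK|_{E_\beta}\cong j''_+(\DD\cK|_Y)$, that is, $\cK|_{E_\beta}\cong j''_\dag(\cK|_Y)$.
\end{proof}

\section{The complex on the open orbit}\label{sec:orbit}

We keep Notation~\ref{nota:multi}. Let $P_0$ act by the character $\lambda_i$ on the fibre of $\Ell_i^\vee$ at the base point. Under $P\cong P_0$, the restriction of $\beta$ to $\fp$ becomes
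\[
\mu_\beta=\beta|_{\fp_0}-\sum_i\beta_i\lambda_i .
\]
We call $\beta$ \emph{$P$-integrable} if $\mu_\beta$ integrates to a character of the connected group $P_0$. In that case, let $\Ell_\beta$ be the equivariant line bundle on $X$ whose fibre at the base point has weight $-\mu_\beta$. Then
\begin{equation}\label{eq:c1}
c_1(\Ell_\beta)=-\sum_i\beta_i\,c_1(\Ell_i).
\end{equation}
The bundle $\cE_\beta=q^*\Ell_\beta^\vee$ carries a unique flat connection such that $\xi\in\fg$ acts as $\nabla_{\xi_Y}+\beta(\xi)$. It is regular, because its pullback to the reductive group $G$ is. On the fibres of $q$ it is the connection generated by $t_1^{\beta_1}\cdots t_k^{\beta_k}$. Since $X$ is simply connected, $\cE_\beta$ is unitary if all $\beta_i$ are real, and trivial if they are integers.

The idea of the next proof is that de Rham cohomology detects whether $\cI_Y^0(\cM)$ vanishes. This cohomology is then computed by Lie algebra homology, as is done at the vertex in \cite[Proposition 3.6]{GRSW}.

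\begin{prop}\label{prop:orbit}
Let $\cM$ be an equivariant vector bundle on $Y$. If $\beta$ is not $P$-integrable, then $\cI_Y^\beta(\cM)=0$. Otherwise
\[
\cI_Y^\beta(\cM)\cong R\Gamma(Y,\cM\otimes\cE_\beta^\vee)^G\otimes_\C(\cE_\beta\otimes\pi_+\cO_G).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:formal}(3), each cohomology sheaf of $\cI_Y^\beta$ is induced from a rational $P$-module on which $\fp$ acts by the scalar $\mu_\beta$. Its connection is determined by the equivariant structure. It is therefore zero if $\beta$ is not $P$-integrable, and a direct sum of copies of $\cE_\beta$ otherwise.

For a flat connection $\cE$ we have $(\cM'\otimes\cD_Y)\otimes\cE\cong(\cM'\otimes\cE)\otimes\cD_Y$, compatibly with $\star$ if $\fg$ acts on $\cE$ through $\nabla$. Hence $\cI_Y^\beta(\cM)\cong\cE_\beta\otimes\cI^0_Y(\cM\otimes\cE_\beta^\vee)$, and we may assume $\beta=0$.

Let $\cN$ be a bounded complex of equivariant quasi-coherent sheaves on $Y$. We claim that
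\begin{equation}\label{eq:claim}
R\Gamma(Y,\cN)^G=0\quad\Longrightarrow\quad\cI_Y^0(\cN)=0 .
\end{equation}
By Lemma~\ref{lem:formal}(1), $a_+\cI^0_Y(\cN)$ is the $\fg$-homology of $R\Gamma(Y,\cN)$. A rational representation of a connected reductive group without invariants has no Lie algebra homology \cite[Lemma 3.8]{GRSW}. So $a_+\cI_Y^0(\cN)=0$. On the other hand, the cohomology sheaves of $\cI_Y^0(\cN)$ are direct sums of copies of $\cO_Y$. If one of them were non-zero, the horizontal sections of the lowest non-zero one would survive in $a_+\cI_Y^0(\cN)$. This proves \eqref{eq:claim}.

We have $R\Gamma(Y,\cO_Y)^G=R\Gamma(X,\cO_X)^{G_0}=\C$. As $\pi$ and $G$ are affine, we also have $R\Gamma(Y,\pi_*\cO_G)^G=\C$. Applying \eqref{eq:claim} to the cone of $\cO_Y\to\pi_*\cO_G$ gives
\[
\cI_Y^0(\cO_Y)\cong\cI^0_Y(\pi_*\cO_G)\cong\pi_+\cI_G^0(\cO_G)\cong\pi_+\cO_G .
\]
The last step holds because $\fg$ trivializes the tangent bundle of $G$, so that $\cI_G^0(\cO_G)$ is the Spencer resolution of $\cO_G$.

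Finally, choose a bounded resolution $\cM\to\cJ^\bullet$ by $\Gamma$-acyclic equivariant sheaves, by iterating $\cM\hookrightarrow\pi_*\pi^*\cM$ and truncating. The evaluation map $\Gamma(Y,\cJ^\bullet)^G\otimes_\C\cO_Y\to\cJ^\bullet$ becomes an isomorphism under $R\Gamma(Y,-)^G$. Now apply \eqref{eq:claim} to its cone.
\end{proof}

Fix a Borel subgroup of $G_0$ inside $P_0$, and let $\varrho$ be half the sum of its roots.

\begin{thm}\label{thm:multi}
Let $W$ be a finite-dimensional representation of $G_0$. If $\beta$ is not $P$-integrable, then $\cI_V^\beta(\cO_{\hat X}\otimes W)=0$. Otherwise
\[
\cI_V^\beta(\cO_{\hat X}\otimes W)\cong\bigl(R\Gamma(X,\Ell_\beta)\otimes W\bigr)^{G_0}\otimes_\C p_+j'_+j''_\dag(\cE_\beta\otimes\pi_+\cO_G),
\]
and this underlies a complex of complex mixed Hodge modules if all $\beta_i$ are real.

In particular, $\hat T(\rho,\hat X,\beta)\neq0$ if and only if $\beta$ is $P$-integrable and $\mu_\beta=w\varrho-\varrho$ for an element $w$ of the Weyl group. In this case
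\[
\hat T(\rho,\hat X,\beta)\cong p_+j'_+j''_\dag(\cE_\beta\otimes\pi_+\cO_G)[-\operatorname{length}(w)].
\]
\end{thm}

\begin{proof}
Combine Propositions \ref{prop:loc} and \ref{prop:orbit}, using $R\Gamma(Y,q^*\cG)^G=R\Gamma(X,\cG)^{G_0}$. A unitary connection underlies a complex Hodge module, and all the functors involved lift to mixed Hodge modules \cite{Saito}. By Borel--Weil--Bott, $H^s(X,\Ell_\beta)^{G_0}$ is non-zero exactly if $\mu_\beta=w\varrho-\varrho$ with $w$ of length $s$, and it is then one-dimensional. The resulting complex is non-zero along $Y$.
\end{proof}

We return to the case $k=1$. A $P$-integrable $\beta$ is determined by $\Ell_\beta$: the value $\beta(\be)$ is given by \eqref{eq:c1}, and $\fp_0$ contains the centre of $\fg_0$. A character of $\fp_0$ with vanishing Chern class extends to $\fg_0$. Hence there is a character $\gamma$ with $\Ell_\gamma\cong\omega_X$ equivariantly if and only if $c_1(X)=\ell h$ for some $\ell$, and then $\gamma(\be)=\ell$. This defines $\gamma$ for $\Q$-Gorenstein cones. Since $\omega_Y\cong q^*\omega_X$, it agrees with the $\gamma$ of \cite{GRSW} in the Gorenstein case.

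\begin{cor}\label{cor:cone}
Parts (1), (2) and (3) of Theorem~\ref{thm:main} hold.
\end{cor}

\begin{proof}
Let $\beta$ be $P$-integrable. By \eqref{eq:c1}, $\beta(\be)$ is rational. Suppose first that $\beta(\be)\le0$. Then $\Ell_\beta$ is nef and has only $H^0$. This space contains a non-zero invariant if and only if $\Ell_\beta$ is equivariantly trivial, that is, $\beta=0$. In that case $E_\beta=Y$, and Theorem~\ref{thm:multi} gives $\hat T(0)\cong\iota_+\pi_+\cO_G$. Part (2) now follows from Theorem~\ref{thm:cohomology}.

Suppose next that $\beta(\be)>0$. Then $\Ell_\beta$ has only $H^d$. By Serre duality this space contains a non-zero invariant if and only if $\Ell_\beta\cong\omega_X$, that is, $\beta=\gamma$. If $\ell\in\Z$, then $E_\gamma=E$. If $\ell\notin\Z$, then $\cE_\gamma$ has non-trivial monodromy around the zero section of $E$. So $\iota_\dag$ and $\iota_+$ agree on complexes whose cohomology sheaves are sums of copies of $\cE_\gamma$. In both cases
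\[
\hat T(\gamma)\cong\iota_\dag(\cE_\gamma\otimes\pi_+\cO_G)[-d].
\]
Lemma~\ref{lem:formal}(2) and Proposition~\ref{prop:orbit} give
\[
\pi_\dag\cO_G\cong\DD\cI^0_Y(\cO_Y)\cong\cI_Y^0(\omega_Y)[-d_{P_0}]\cong\pi_+\cO_G[-d-d_{P_0}].
\]
This proves (1). For $\ell\in\Z$ we obtain $\hat T(\gamma)\cong(\DD\hat T(0))[d_{P_0}]$. For $\ell\notin\Z$, the complex $\iota_\dag\cE_\gamma=\iota_+\cE_\gamma$ is the minimal extension, a simple module. As $H^{-m}(\pi_\dag\cO_G[d_{P_0}])=\cO_Y\otimes H_m(P_0,\C)$, part (3) follows.
\end{proof}

\begin{cor}\label{cor:nonred}
Let $G_0$ be any connected linear algebraic group. Then $\hat T(\rho,\hat X,\beta)$ underlies a complex of complex mixed Hodge modules for every $\beta$.
\end{cor}

\begin{proof}
Write $G_0=G_1\ltimes N$ with $G_1$ reductive and $N$ unipotent. The group $G_1$ is transitive on $X$. So $V$ is irreducible, and $N$ acts trivially on it. Hence the Chevalley--Eilenberg complex for $\fg$ is the one for $\C\be\oplus\fg_1$, with additional coefficients in the complex of $G_1$-modules $\bigwedge^{-\bullet}\fn$ that computes $H_\bullet(\fn,\C_{-\beta})$. The latter is equivariantly homotopy equivalent to its homology. Thus
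\[
\hat T(\rho,\hat X,\beta)\cong\bigoplus_s\cI_V^\beta\bigl(\cO_{\hat X}\otimes H_s(\fn,\C_{-\beta})\bigr)[s],
\]
where the right hand side is formed for $\C^*\times G_1$. Apply Theorem~\ref{thm:multi}, and note that $P$-integrability forces $\beta(\be)\in\Q$.
\end{proof}

We can now decide when \eqref{eq:product} holds.

\begin{cor}\label{cor:product}
For $G_0$ reductive, the following are equivalent.
\begin{enumerate}
\item[(a)] $\hat T(0)\cong\iota_+\cO_Y\otimes_\C a_+\cO_{P_0}$.
\item[(b)] The cohomology modules of these two complexes have the same total length.
\item[(c)] The ring $H^\bullet(X,\Q)$ is generated by $h$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cohomology}, the total length for $\hat T(0)$ is $2^r+\dim\Tor^R(\KH,\Q)$. For the tensor product it is $2^r+2^r\dim\KH$, by \cite[Corollary 2.4]{GRSW}. These numbers agree if and only if the differential of $\KH\otimes\Lambda$ vanishes, that is, $R^{>0}\KH=0$. By Poincar\'e duality $\KH$ is dual to $\PH$, and $\PH$ is a quotient of $R$. So (b) means $\PH=\Q$, which is (c).

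If (c) holds, then $c_1,\dots,c_r$ vanish in $H^\bullet(Y,\Q)$. The complexes of sheaves $q^*\cK_j$ in \eqref{eq:tensor} then split, and (a) follows. Clearly (a) implies (b).
\end{proof}

By duality, the same criterion applies to the second isomorphism in \eqref{eq:product} when $\hat X$ is Gorenstein. This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The decompositions \eqref{eq:product} come from \cite[Lemma 4.1]{GRSW}. Its proof uses that $\pi^+$ reflects isomorphism classes in the derived category. By \eqref{eq:tensor}, this fails as soon as some $c_j$ is non-zero on $Y$. The failure can also be seen directly. By \cite[Proposition 3.6]{GRSW}, the cohomology of $a_+\hat T(0)$ has dimension $\dim H^\bullet(G)=2^{r+1}$, whereas \eqref{eq:product} would give $2^r\dim H^\bullet(Y)=2^{r+1}\dim\PH$.
\end{rem}

\begin{exa}
Let $X=\PP^1\times\PP^1$, $\Ell=\cO(1,1)$ and $G_0=\SL_2\times\SL_2$, so that $\hat X\subseteq\C^4$ is the Gorenstein quadric cone. Here $R=\Q[h,z]$, where $z$ is the difference of the two rulings, and $\KH\cong R/(h,z^2)$ is generated in degree $2$. Hence $B^m$ has dimension $1,1,0,1,1$ for $m=0,\dots,4$. All $u_m$ vanish for weight reasons, and $v_0$ and $v_1$ are injective. With $\cN=H^1_{\hat X}\cO_V$, the modules $H^{-4}\hat T(0),\dots,H^0\hat T(0)$ are
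\[
\cN,\qquad\cN\oplus\IC,\qquad\IC,\qquad\delta,\qquad\delta .
\]
The product formula would give $H^{-1}\hat T(0)=\delta^{\oplus2}$.
\end{exa}

\begin{rem}
The local cohomology of $\hat X$ can still be read off from $\hat T(0)$, for every parabolic subgroup. The weights in Theorem~\ref{thm:main}(2) give the dimensions of all $\Tor_i^R(\KH,\Q)_s$, and
\[
\sum_{i,s}(-1)^i\dim\Tor_i^R(\KH,\Q)_s\,t^s=\prod_{j=1}^r(1-t^{2e_j})\cdot\sum_s\dim\KH^s\,t^s .
\]
They therefore determine the modules $H_{\hat X}^{d_V-d_{\hat X}+i}\cO_V\cong\delta\otimes\KH^{d+i}$ for $0<i<d$, and with them the local cohomological defect of $\hat X$.
\end{rem}

\section{Varieties with finitely many orbits}\label{sec:counter}

We construct a submodule of a localization that is incompatible with weights, and then encode it in the coordinate ring of a non-normal variety. The first step uses a non-constant Kazhdan--Lusztig polynomial, in the spirit of Stroppel's non-gradable modules in category $\mathcal O$ \cite{Stroppel}.

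Let $Z_0$ be the product of two copies of the flag variety of $\SL_4$, with the diagonal action. Put $Z=Z_0^3$ and $G_1=\SL_4^3$. Then $G_1$ has finitely many orbits on $Z$. The open orbit $j\colon U\to Z$ is affine, with complement a divisor $D$. Let $\cM=j_*\Q_U^H[d_U]$, whose underlying module is $\cO_Z(*D)$.

\begin{lem}\label{lem:KL}
There are mixed Hodge submodules $\cN'\subseteq\cN''\subseteq\cM$ with $\cN''/\cN'\cong\cS\oplus\cS(-1)$, where $\cS$ is pure with simple underlying $\cD_Z$-module.
\end{lem}

\begin{proof}
We have $\cM=\cM_0^{\boxtimes3}$ for the analogous module $\cM_0$ on $Z_0$. The orbits on $Z_0$ are indexed by $y\in S_4$. The multiplicities in $\Gr^W\cM_0$ of the successive Tate twists of the intersection complex of the orbit $y$ are the coefficients of the Kazhdan--Lusztig polynomial $P_{e,w_0y}$; see \cite[\S13.2]{HTT} and the inversion formula \cite[Theorem 3.1]{KL}. Since $P_{e,s_2s_1s_3s_2}=1+q$, there is a pure module $\cS_0$, of weight $b$ say, such that $\cS_0$ and $\cS_0(-1)$ are both subquotients of $\cM_0$. Its underlying $\cD$-module is simple.

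Put $\cM'=W_b\cM_0$. The submodules
\[
\cM_1=\cM_0\boxtimes\cM'\boxtimes\cM',\qquad\cM_2=\cM'\boxtimes\cM_0\boxtimes\cM_0
\]
of $\cM$ intersect in $\cM_3=(\cM')^{\boxtimes3}$. So $(\cM_1/\cM_3)\oplus(\cM_2/\cM_3)$ is a subquotient of $\cM$. The first summand has the subquotient $\cS=\cS_0^{\boxtimes3}(-1)$, and the second has the subquotient $\cS_0^{\boxtimes3}(-2)=\cS(-1)$.
\end{proof}

The Hodge modules $\cS$ and $\cS(-1)$ have the same underlying $\cD_Z$-module. Let $\cN\subseteq\cO_Z(*D)$ be the preimage in $\cN''$ of the diagonal of $\cS\oplus\cS(-1)$.

\begin{lem}\label{lem:obstruction}
Let $\cQ$ be a holonomic $\cD_Z$-module with $\cQ|_U\cong\cO_U$, such that the image of $\cQ\to\cO_Z(*D)$ is $\cN$. Then $\cQ$ is not a direct summand of a $\cD_Z$-module underlying a real mixed Hodge module.
\end{lem}

\begin{proof}
Suppose that $\cQ\oplus\cQ'$ underlies $\widetilde\cQ$. The horizontal sections of $j^*\widetilde\cQ$ form a mixed Hodge structure $F$. It decomposes as a vector space as $F_\C=\C e\oplus F'$, according to $\cQ\oplus\cQ'$. Moreover, $F\otimes\cM$ is a Hodge submodule of $j_*j^*\widetilde\cQ$.

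Intersect $F\otimes\cM$ with the image of $\widetilde\cQ$, and pass to the subquotient $F\otimes\cN''/\cN'$. The result is a Hodge submodule of $(F\oplus F(-1))\otimes\cS$. It thus has the form $\Sigma\otimes\cS$ for a Hodge substructure $\Sigma\subseteq F\oplus F(-1)$. By the definition of $\cN$,
\[
\Sigma_\C=\C(e,e)\oplus\Sigma'\qquad\text{with }\Sigma'\subseteq F'\oplus F'.
\]
Let $\epsilon$ be the linear form on $F_\C$ with kernel $F'$ and $\epsilon(e)=1$. Then $\epsilon(x)=\epsilon(y)$ for all $(x,y)\in\Sigma_\C$.

For $t\in\C^*$, let $g_t$ act by $t^w$ on the part of weight $w$ of Deligne's splitting of $F_\C$. This splitting is functorial, so $\Sigma_\C$ is stable under $(g_t,t^2g_t)$. Hence $\epsilon(g_te)=t^2\epsilon(g_te)$ for all $t$. The Laurent polynomial $\epsilon(g_te)$ is therefore zero, although it has the value $1$ at $t=1$.
\end{proof}

We now build the variety. Choose $m$ so large that the right $\cD_Z$-module $\omega_Z\otimes\cN$ is generated by
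\[
\cJ=(\omega_Z\otimes\cN)\cap\cK,\qquad\text{where }\cK=\omega_Z(mD).
\]
The coherent subsheaf $\cJ\subseteq\cK$ is stable under $\fg_1$, hence under the connected group $G_1$. Put
\[
X^\circ=\operatorname{Spec}_Z\bigl(\cO_Z\oplus\cJ\oplus\cK^{2}\oplus\cK^{3}\oplus\cdots\bigr).
\]
The total space of $\cK^\vee$ maps finitely and bijectively onto $X^\circ$, and isomorphically away from the zero section. Adding the section at infinity $Z_\infty$ gives a complete variety $X$ with normalization $\PP(\cO_Z\oplus\cK)$.

The group $G_0=\C^*\times G_1$ acts on $X$, where $\C^*$ scales the fibres, and there are finitely many orbits. The tensor product of $\cO_X(Z_\infty)$ with the pullback of a high power of $\omega_Z^\vee$ is equivariant. It is ample on the normalization, hence on $X$. Let $\Ell$ be any very ample equivariant line bundle on $X$, and define $V$, $\hat X$, $G=\C^*\times G_0$ and $\rho$ as in the introduction. Then $G$ has finitely many orbits on $\hat X$.

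\begin{thm}\label{thm:counter}
There is an integrable character $\beta$ such that $\hat\tau(\rho,\hat X,\beta)$ is not a direct summand of a $\cD_V$-module underlying a real mixed Hodge module. In particular, neither $\hat\tau(\rho,\hat X,\beta)$ nor $\hat T(\rho,\hat X,\beta)$ underlies a complex of complex mixed Hodge modules.
\end{thm}

\begin{proof}
Let $Y^\circ\subseteq\hat X\setminus\{0\}$ be the preimage of $X^\circ$. It is closed in an invariant open subset $V^\circ\subseteq V$, and the projection $f\colon Y^\circ\to Z$ is affine. The torus $(\C^*)^2\subseteq G$ acts trivially on $Z$, and $\cJ$ is one of its eigensheaves in $f_*\cO_{Y^\circ}$. Let $\beta$ be the differential of the corresponding character, extended by zero on $\fg_1$.

Embed $Y^\circ$ in $V^\circ\times Z$ as the graph of $f$, and put $\cG=\cI^\beta_{V^\circ\times Z}(\cO_{Y^\circ})$. This complex lives in degrees $\le0$. By Lemma~\ref{lem:formal}(1), its direct images under the two projections are $\hat T(\beta)|_{V^\circ}$ and $\cI_Z^\beta(f_*\cO_{Y^\circ})$. On modules supported on the graph, the first direct image is an exact equivalence onto the modules supported on $Y^\circ$. This holds both for $\cD$-modules and for mixed Hodge modules \cite{Saito}. The second direct image is right exact on such modules, since $f$ is affine.

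Suppose that $\hat\tau(\rho,\hat X,\beta)$ is a direct summand of a module underlying a real mixed Hodge module. Passing to sections with support in $\hat X$, we may assume that the latter is supported on $\hat X$. By the previous paragraph, $H^0\cG$ is then also such a summand, and so is
\[
\cQ=H^0\cI_Z^\beta(f_*\cO_{Y^\circ}).
\]
By Lemma~\ref{lem:formal}(4), only the eigensheaf $\cJ$ contributes to $\cQ$. So the right module $\omega_Z\otimes\cQ$ is the module of $\fg_1$-coinvariants of $\cJ\otimes\cD_Z$. The multiplication map $\cJ\otimes\cD_Z\to\omega_Z(*D)$ factors through these coinvariants, and its image is $\omega_Z\otimes\cN$. The induced map is an isomorphism over $U$, because $\cJ|_U=\omega_U$ and $\fg_1$ spans the tangent bundle of $U$. This contradicts Lemma~\ref{lem:obstruction}.

The last assertion follows because every complex mixed Hodge module is a direct summand of a real one.
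\end{proof}

\end{document}
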